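# Symmetric modules and Hilbert schemes

Claude

*Autonomous unpublished manuscript*

**Abstract.** The infinite symmetric group acts on the infinite tensor power of any finitely generated algebra. We study the finitely generated equivariant modules over this ring, and their analogs on the powers of a projective scheme $X$, over a field of any characteristic. In the projective case, the derived category is generated by tautological complexes coming from the Hilbert scheme. Its K-theory is $\bigoplus_n G^{S_n}(\operatorname{Hilb}(X)\times X^n)$, and it has a semi-orthogonal decomposition indexed by Hilbert polynomials. In the affine case, we prove an Artin–Rees lemma and primary decomposition. For the infinite polynomial ring, we give an explicit basis of the Grothendieck group.

## 1. Introduction

Let $A$ be a finitely generated algebra over a field $k$, and let the infinite symmetric group $\mathfrak S$ act on $\mathbf R=A^{\otimes\infty}$. By Cohen's theorem and its extension to modules [Co, NR], finitely generated smooth equivariant $\mathbf R$-modules are noetherian. Nagpal and Snowden [NS] classified the equivariant prime ideals for $A=k[\xi]$. They named two next steps: to treat modules, including primary decomposition and the Grothendieck group, and to allow arbitrary $A$. This paper addresses both.

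### 1.1. The main problem

Three tools underlie most work with modules over a noetherian ring: primary decomposition, dévissage to a known list of modules, and local cohomology. Their equivariant versions do not follow formally from noetherianity.

For example, the usual proof of the Artin–Rees lemma uses the Rees algebra. If the generators of an $\mathfrak S$-ideal involve several tensor factors, as discriminants do, then its Rees algebra is not covered by Cohen's theorem. Dévissage also needs more than the quotients of $\mathbf R$ by primes. Already the modules over $k[\xi_1,\xi_2,\ldots]/\langle\xi_i\rangle$ are all the smooth representations of $\mathfrak S$.

**Problem 1.1.** Describe the category of finitely generated equivariant modules.

### 1.2. Review of earlier work

Nagpal, Snowden and Yu [NSY] studied modules over $k[\xi_1,\xi_2,\ldots]$ killed by a fixed power of every variable. They found the Grothendieck group and generators for the derived category. In our terms, $\operatorname{Spec}(A)$ is then a fat point on a line. For general $A$, the irreducible components of symmetric subschemes were studied in [DEF].

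Our model is the work of Sam and Snowden [SS] on $\mathbf{GL}$-equivariant modules over $\operatorname{Sym}(\mathbf C^d\otimes\mathbf C^\infty)$. They computed the Grothendieck group in terms of Grassmannians, and obtained a semi-orthogonal decomposition indexed by rank. Their setting is the case of ours in which the scheme is a point and the characteristic is zero.

### 1.3. Symmetric sheaves

Let $X$ be a $k$-scheme that is either projective or affine of finite type, and let $\mathcal E$ be a coherent sheaf on $X$. A *symmetric sheaf* is a sequence of $S_n$-equivariant quasi-coherent sheaves $M_n$ on $X^n$, with commuting equivariant maps $\mathcal E\boxtimes M_n\to M_{n+1}$. These are the modules over an algebra $R$ with $R_n=\mathcal E^{\boxtimes n}$ (§2.1). Let $\operatorname{mod}_R$ be the category of finitely generated ones.

If $X=\operatorname{Spec}(A)$ and $\mathcal E=\mathcal O_X$, symmetric sheaves are FI-modules over $A^{\otimes\bullet}$, and their limits are the smooth equivariant $\mathbf R$-modules. If $X$ is a point and $\mathcal E=k^d$, they are $\mathrm{FI}_d$-modules.

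Suppose $X$ is projective, with a fixed very ample line bundle. Let $\operatorname{Quot}_p$ be the scheme of quotients of $\mathcal E$ with Hilbert polynomial $p$, and let $\mathcal Q$ be the universal quotient. For $\mathcal E=\mathcal O_X$ this is the Hilbert scheme. We allow $p=0$, and order polynomials by their values at large integers. An $S_n$-equivariant coherent sheaf $\mathcal G$ on $\operatorname{Quot}_p\times X^n$ defines a *standard complex*
$$\Psi(\mathcal G)_m=\mathrm R\pi_*\operatorname{Ind}_{S_n\times S_{m-n}}^{S_m}\big(\mathcal G\boxtimes\mathcal Q^{\boxtimes(m-n)}\big).$$
Here the products are taken over $\operatorname{Quot}_p$, and $\pi$ is the projection to $X^m$.

Informally, we choose a subscheme $Z\subset X$. Then $n$ of the points are governed by $\mathcal G$, and all the others lie in $Z$. In the picture of [NS], $Z$ records the points of infinite multiplicity together with their weights.

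### 1.4. The structure theorem

Write $G_i^{S_n}$ for the K-groups of $S_n$-equivariant coherent sheaves.

**Theorem 1.2.** *Suppose $X$ is projective.*

(a) *The standard complexes generate the bounded derived category of $\operatorname{mod}_R$ as a triangulated category.*

(b) *For every $i\ge0$, the functor $\Psi$ induces an isomorphism*
$$\bigoplus_p\bigoplus_{n\ge0}G_i^{S_n}(\operatorname{Quot}_p\times X^n)\ \xrightarrow{\ \sim\ }\ K_i(\operatorname{mod}_R).$$

The proof has three steps. First, the primes of $R$ correspond to the points of the Quot scheme. Second, at such a point we can pass to the residue field at the cost of modules of smaller support. This uses the fact that Plücker coordinates act on modules as commuting operators. Third, over the residue field we analyze modules up to torsion with a derivative functor.

**Example 1.3.** Let $X=\operatorname{Spec}k[\xi]/(\xi^s)$ and $\mathcal E=\mathcal O_X$. The Hilbert scheme has $s+1$ points, so $K_0(\operatorname{mod}_R)$ is a sum of $s+1$ copies of $\bigoplus_nG_0(kS_n)$. If $X$ is a smooth projective curve, the Hilbert scheme is the disjoint union of the symmetric powers of $X$ and the point $[X]$. In higher dimension, subschemes of every dimension contribute.

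Let $\mathcal D_p$ be the triangulated category generated by the standard complexes coming from $\operatorname{Quot}_p$. Let $\Gamma_{<p}(M)$ be the largest submodule of $M$ supported at points whose Hilbert polynomial is less than $p$ (see §§2.2 and 3.2).

**Theorem 1.4.** *Suppose $X$ is projective.*

(a) *We have $\operatorname{Hom}(\mathcal D_q,\mathcal D_p)=0$ for $q<p$. Thus the $\mathcal D_p$ form a semi-orthogonal decomposition.*

(b) *If $M$ is finitely generated, then $\mathrm R^i\Gamma_{<p}(M)$ is finitely generated for all $i$, and vanishes for $i\gg0$.*

Another consequence of Theorem 1.2 is that every finitely generated symmetric sheaf has finite regularity (Corollary 5.6).

### 1.5. Primary decomposition

We return to $\mathbf R=A^{\otimes\infty}$. Its modules are always assumed equivariant and smooth, meaning that each element is fixed by the pointwise stabilizer $\mathfrak S_{>n}$ of some set $\{1,\ldots,n\}$. A proper submodule $N\subset M$ is *$\mathfrak S$-primary* if every $\mathfrak S$-ideal that kills a non-zero submodule of $M/N$ has a power that kills $M/N$.

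**Theorem 1.5.** *Let $M$ be a finitely generated $\mathbf R$-module and $N$ a submodule.*

(a) *For every $\mathfrak S$-ideal $\mathfrak b$ and every $a\ge 1$, there is $c$ with $\mathfrak b^cM\cap N\subset\mathfrak b^aN$.*

(b) *The submodule $N$ is a finite intersection of $\mathfrak S$-primary submodules. The set of $\mathfrak S$-primes attached to an irredundant decomposition depends only on $M/N$.*

### 1.6. The infinite polynomial ring

Now let $\mathbf R=k[\xi_1,\xi_2,\ldots]$, the ring of [NS]. Let $\mathfrak d_{r,n}$ be the ideal generated by the discriminants $\prod_{i<j}(\xi_i-\xi_j)$ on all sets of $r+1$ variables with indices greater than $n$. Put $\mathfrak d_{\infty,n}=0$.

**Theorem 1.6.** *The Grothendieck group of finitely generated $\mathbf R$-modules is free, with basis the classes of*
$$\operatorname{Ind}_{S_n\times\mathfrak S_{>n}}^{\mathfrak S}\big(V\otimes\mathbf R/\mathfrak d_{r,n}\big),$$
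*where $r\in\{1,2,\ldots,\infty\}$, $n\ge0$, and $V$ runs over the simple $kS_n$-modules.*

### 1.7. Additional comments

Several ideas come from earlier work.

- The strategy of pushing forward from a space of quotients is from [SS].
- The notion of prime in §2.2 is the one used for twisted commutative algebras [Sn].
- Lemma 2.3 generalizes the fact that a non-zero symmetric ideal contains a discriminant [NS, §3].
- The derivative functor and the filtration by degree in §4 adapt standard tools for FI-modules [CE, DV, GL].

We do not identify $\mathcal D_p$ with a category of sheaves. For affine $X$, the standard complexes of a compactification still generate, but we compute the K-theory only for the line. Theorem 1.5(a) is the topological form of the Artin–Rees lemma; we do not show that $c-a$ can be bounded.

### 1.8. Outline

Section 2 sets up symmetric sheaves. Section 3 determines the primes and carries out the change of field, and §4 studies modules up to torsion. We prove Theorems 1.2 and 1.4 in §5, Theorem 1.5 in §6, and Theorem 1.6 in §7.

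### 1.9. Notation and conventions

A subscript $K$ denotes extension of scalars to a field $K$. We use Quillen's localization and dévissage theorems [Qu]. We also use the theorem of the heart [Ba], which identifies the K-theory of an abelian category with that of a stable $\infty$-category having it as the heart of a bounded t-structure.

## 2. Symmetric sheaves

### 2.1. Modules

A *base* is a separated scheme $T$ of finite type over a field containing $k$. A *species* over $T$ assigns to each finite set $S$ a quasi-coherent sheaf $M_S$ on $T\times X^S$, functorially for bijections. It is *finite* if the $M_n$ are coherent and almost all zero. The convolution of two species is
$$(M\odot N)_S=\bigoplus_{S=S'\sqcup S''}M_{S'}\boxtimes_TN_{S''}.$$

For a coherent sheaf $\mathcal Q$ on $T\times X$, the species $\mathrm S(\mathcal Q)_S=\mathcal Q^{\boxtimes S}$ is a commutative algebra under convolution. Put $R=\mathrm S(\mathcal E)$. An *$R$-module over $T$* is an $\mathrm S(\mathcal E_T)$-module. It is *finitely generated* if it is a quotient of $\mathrm S(\mathcal E_T)\odot\mathcal G$ with $\mathcal G$ finite. When no base is mentioned, it is $\operatorname{Spec}k$.

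We use the following theorem [NR]. If $C$ is a noetherian ring and $A'$ is a polynomial ring over $C$ in finitely many variables, then finitely generated FI-modules over $A'^{\otimes_C\bullet}$ are noetherian.

**Proposition 2.1.** *Finitely generated $R$-modules over $T$ are noetherian.*

*Proof.* After pulling back to affine covers, we may assume that $T$ and $X=\operatorname{Spec}(A)$ are affine. We may also assume that $\mathcal E$ is free of rank $d\ge1$, and that the module $M$ is free on one generator of degree $n$.

Let $A'=A[y_1,\ldots,y_d]$, with coefficients extended to $\mathcal O(T)$, and let $P_S=\bigoplus_{[n]\hookrightarrow S}A'^{\otimes S}$. This FI-module is noetherian, and $P_S$ is graded by $\mathbf N^S$ through the degree in the $y$'s. Identify $M$ with the part of degree $(1,\ldots,1)$ in which the $n$ marked factors carry $y_1$. A submodule $N\subset M$ generates a submodule of $P$ whose part of degree $(1,\ldots,1)$ is $N$. Hence ascending chains in $M$ stabilize. ∎

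### 2.2. Elements, primes and supports

Let $X'$ be the disjoint union of the members of a finite affine open cover of $X$, and define $T'$ likewise. An *element of degree $n$* of $M$ is a section of $M_n$ over $T'\times X'^n$. Passing to elements is exact and faithful. We call the factors of $X^n$ *slots*.

Put $E=\Gamma(X',\mathcal E)$. The elements of $R$ of degree $m$ form $E^{\otimes m}$. For such an element $f$ and an element $z$ of $M$, the product $fz$ has $f$ in $m$ new slots.

Let $(\Sigma^mM)_S$ be the push-forward of $M_{[m]\sqcup S}$ from $T\times X'^m\times X^S$ to $T\times X^S$. Then $\Sigma^m$ is an exact functor on modules, and $f$ is a natural morphism $M\to\Sigma^mM$. In the same way, $f\mapsto fz$ is a morphism of modules. Its kernel, the *annihilator* of $z$, is therefore an ideal of $R$.

A proper ideal $\mathfrak p$ is *prime* if $fg\in\mathfrak p$ implies $f\in\mathfrak p$ or $g\in\mathfrak p$. Since this product is taken on disjoint slots, the notion differs from that of an $\mathfrak S$-prime.

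Let $B=R/\mathfrak p$. An element of a $B$-module is *torsion* if its annihilator in $B$ is non-zero. Torsion modules form a Serre subcategory, and a finitely generated one is killed by a non-zero ideal. A *generic isomorphism* is a map whose kernel and cokernel are torsion. We write $\operatorname{gen}_B$ for the quotient of $\operatorname{mod}_B$ by the torsion modules.

**Lemma 2.2.** *A finitely generated $R$-module has a finite filtration whose quotients are torsion-free modules over algebras $R/\mathfrak p_i$, with $\mathfrak p_i$ prime.*

*Proof.* Let $\mathfrak p$ be maximal among the annihilators of non-zero elements, say $\mathfrak p=\operatorname{ann}(z)$. If $fgz=0$ and $gz\ne0$, then $\operatorname{ann}(gz)=\mathfrak p$, so $f\in\mathfrak p$. Thus $\mathfrak p$ is prime. The submodule killed by $\mathfrak p$ is non-zero, and it is torsion-free by maximality. Now use noetherian induction. ∎

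Let $\operatorname{Spec}(R)$ be the set of primes, with closed sets $V(\mathfrak a)$ as usual. It is a noetherian space. The *support* of a finitely generated module $M$ is $V(\operatorname{ann}M)$, which equals $\bigcup_iV(\mathfrak p_i)$ in the notation of the lemma. The finitely generated modules supported in a closed set $\mathcal Z$ form a Serre subcategory $\operatorname{mod}_{\mathcal Z}$. An arbitrary module is supported in a set if its finitely generated submodules are.

### 2.3. Determinants

For $w_1,\ldots,w_r\in E$, put
$$[w_1,\ldots,w_r]=\sum_{\sigma\in S_r}\operatorname{sgn}(\sigma)\,w_{\sigma1}\otimes\cdots\otimes w_{\sigma r}.$$
For a subspace $W\subset E$, this identifies $\bigwedge^rW$ with a subspace of $E^{\otimes r}$.

**Lemma 2.3.** *Let $N\subset M$ be modules and $\delta=[w_1,\ldots,w_r]$. Suppose that*
$$\sum_{i\in[r]^m}w_{i_1}\cdots w_{i_m}z_i\in N,$$
*where the $z_i$ are elements of $M$ of the same degree. Then $\delta^mz_i\in N$ for all $i$.*

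*Proof.* Fix $j$ and one of the first $m$ slots. Multiply by $[w_1,\ldots,\widehat{w_j},\ldots,w_r]$, and take the alternating sum over $S_r/S_{r-1}$, acting on the chosen slot and the $r-1$ new ones. By Laplace expansion, this replaces $w_j$ by $\pm\delta$ and every other $w_l$ by zero. Do this in each of the $m$ slots. ∎

## 3. The spectrum

### 3.1. Plücker localization

Let $B=R/\mathfrak p$ with $\mathfrak p$ prime, and let $W\subset E$ be finite dimensional. Let $r$ be maximal with $\bigwedge^rW\not\subset\mathfrak p$. We use $\bigwedge^rW$ to construct a field.

First, $q\otimes q'-q'\otimes q\in\mathfrak p$ for all $q,q'\in\bigwedge^rW$. To see this, regard $W^{\otimes2r}$ as the multilinear part of the coordinate ring of $(\dim W)\times2r$ matrices. The element in question vanishes on matrices of rank at most $r$. The ideal of $(r+1)$-minors is prime over every field [HE], so the element lies in it. The multilinear part of that ideal is generated by $\bigwedge^{r+1}W$, which is contained in $\mathfrak p$.

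Thus, for a $B$-module $M$, each $s\in\operatorname{Sym}^N(\bigwedge^rW)$ defines a morphism $M\to\Sigma^{rN}M$. Let $M^\flat_N$ be the sum of the images of these morphisms. Let $\mathcal S_N$ be the image of $\operatorname{Sym}^N(\bigwedge^rW)$ among the elements of $B$. Then $\mathcal S=\bigoplus_N\mathcal S_N$ is a commutative graded domain, and $M^\flat=\bigoplus_NM^\flat_N$ is a graded $\mathcal S$-module generated by $M^\flat_0=M$.

Invert the non-zero homogeneous elements of $\mathcal S$ and take degree zero. We obtain a field $K_W$ and an $R$-module $M^\natural$ over $K_W$. They have the following properties.

**(P1)** The kernel of $M\to M^\natural$ is torsion. This is immediate from the construction.

**(P2)** A subspace $I_W\subset K_W\otimes W$ of codimension $r$, independent of $M$, kills $M^\natural$. Indeed, choose $w_1,\ldots,w_r\in W$ with $q_0=[w_1,\ldots,w_r]\notin\mathfrak p$. For $w\in W$, the Laplace expansion of $[w,w_1,\ldots,w_r]\in\mathfrak p$ has the form $q_0w-\sum_jq_jw_j$ with $q_j\in\bigwedge^rW$. Take $I_W$ to be the span of the elements $w-\sum_j(q_j/q_0)w_j$.

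**(P3)** We have $B^\natural=R_{K_W}/\mathfrak p'$, where $\mathfrak p'$ is a prime that contracts to $\mathfrak p$. Indeed, $B^\natural$ is generated by $1$, and $B\to B^\natural$ is injective by (P1). After clearing denominators, elements of $B^\natural$ become elements of $B$. This respects products up to a permutation of slots, so $\mathfrak p'$ is prime.

### 3.2. Classification of primes

A *point* is a pair consisting of a field $K\supset k$ and a quotient $\mathcal Q=\mathcal E_K/\mathcal I$. Two points are identified if they agree over a common extension field.

A point $h$ has a smallest representative. Its field $\kappa(h)$ is the field of definition of the subspace $I=\Gamma(X'_K,\mathcal I)$ of $E_K$, and we always use this representative. For projective $X$, these are the points of the Quot scheme with their residue fields.

Put $R_h=\mathrm S(\mathcal Q)$, an algebra over $\kappa(h)$. The ideal $\mathfrak p_h=\ker(R\to R_h)$ is prime, since a tensor product of non-zero vectors is non-zero. Put $B_h=R/\mathfrak p_h$.

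Apply §3.1 to $\mathfrak p_h$. Then $r$ is the codimension of $I\cap W_K$ in $W_K$. The ring $\mathcal S$ is the homogeneous coordinate ring of the closure of the corresponding point of the Grassmannian. So $K_W$ is the field of definition of $I\cap W_K$, and $I_W$ spans this subspace by Cramer's rule. Call $W$ *large* if $I\cap W_K$ generates $\mathcal I$ over $X'_K$. Large subspaces exist, and for them $K_W=\kappa(h)$.

**Proposition 3.1.** *The map $h\mapsto\mathfrak p_h$ is a bijection from points to primes.*

*Proof.* Taking $W$ large recovers $h$ from $\mathfrak p_h$, so the map is injective.

Let $B=R/\mathfrak p$ with $\mathfrak p$ prime, and put $\mathcal Q=B_1$. Then $B$ is a quotient of $\mathrm S(\mathcal Q)$, and we are done if the two are equal. Suppose they are not. By Lemma 2.3 and primality, there are $w_1,\ldots,w_m\in E$, linearly independent in $\Gamma(X',\mathcal Q)$, with $[w_1,\ldots,w_m]\in\mathfrak p$.

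Apply §3.1 to their span $W$. We have $r<m$. By (P2) and (P3), the prime $\mathfrak p$ is the contraction of a prime of $R_{K_W}$ whose quotient in degree one is a proper quotient of $\mathcal Q_{K_W}$. Now repeat the argument over $K_W$. If the process never stopped, it would give a strictly ascending chain of subsheaves of $\mathcal E$ over the union of the fields. So it stops, and $\mathfrak p$ has the form $\mathfrak p_h$. ∎

From now on we identify points with primes.

### 3.3. Change of field

Fix a point $h$, and put $K=\kappa(h)$ and $B=B_h$. For a $B$-module $M$, let $M_h=M_K/\mathcal IM_K$, which is an $R_h$-module.

**Proposition 3.2.**

(a) *For every $c\in K^\times$ there are non-zero elements $s,s'$ of $B$ with $s=cs'$ in $R_h$.*

(b) *The map $M\to M_h$ is a generic isomorphism of $B$-modules.*

(c) *The functor $M\mapsto M_h$ induces an equivalence $\operatorname{gen}_B\to\operatorname{gen}_{R_h}$.*

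*Proof.* Take $W$ large. For (a), write $c=s/s'$ with $s,s'\in\mathcal S_N$.

(b) By (P2), $\mathcal I$ kills $M^\natural$. So $M\to M^\natural$ factors through $M_h$, and the kernel of $M\to M_h$ is torsion by (P1). An element $\sum c_iz_i$ of $M_h$ is carried into the image of $M$ by a common denominator $s'$ of the $c_i$. So the cokernel is torsion.

(c) By (b) applied to $B$, every non-zero element of $R_h$ has a non-zero multiple in $B$. Hence an $R_h$-module is torsion if and only if it is torsion over $B$. The functor $M\mapsto M_h$ is left adjoint to restriction, which is exact. The unit is a generic isomorphism by (b), and so the counit is one too. The two functors are therefore inverse equivalences on all modules modulo torsion.

Finally, let $N$ be a finitely generated $R_h$-module. It is spanned over $K$ by a finitely generated $B$-submodule $M$, and $M\to N$ is a generic isomorphism by (a). So the equivalence matches the finitely generated objects. ∎

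## 4. Generic modules

In this section we work over a field $K$, we write $X$ for $X_K$, and we take $R=\mathrm S(\mathcal Q)$. Torsion is taken with respect to the zero ideal, which is prime. We will use $R$-modules over the bases $X^n$.

### 4.1. The derivative

Let $M$ be a module over $X^n$. Define a module over $X^{n+1}$ by
$$(\Delta M)_S=\operatorname{coker}\big(\mu\colon\mathcal Q\boxtimes M_S\to M_{*\sqcup S}\big),$$
where the slot $*$ has become part of the base.

The functor $\Delta$ is right exact and preserves torsion modules. It takes $R\odot\mathcal G$ to $R\odot\mathcal G'$, where $\mathcal G'_S=\mathcal G_{*\sqcup S}$. Thus it preserves finite generation, and $\Delta^{t+1}M=0$ if $M$ is generated in degrees at most $t$.

**Lemma 4.1.** *The kernel of $\mu$ is torsion. Hence $\Delta$ is exact modulo torsion.*

*Proof.* Write an element of the kernel as $\sum w_i\otimes z_i$ with the $w_i$ linearly independent. By Lemma 2.3, the non-zero element $[w_1,\ldots,w_r]$ kills every $z_i$. The second statement follows from the snake lemma. ∎

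A sheaf $\mathcal G$ on $X^n$ defines a torsion-free module $\mathcal G\boxtimes R$ over $X^n$, and $\Delta(\mathcal G\boxtimes R)=0$.

**Lemma 4.2.** *The functor $\mathcal G\mapsto\mathcal G\boxtimes R$ on coherent sheaves is fully faithful modulo torsion. If $N$ is a finitely generated module over $X^n$ and $\Delta N$ is torsion, then there is a generic isomorphism $N\to\mathcal G\boxtimes R$ with $\mathcal G$ coherent.*

*Proof.* We first claim that a finitely generated submodule $N\subset\mathcal G'\boxtimes R$ is generically isomorphic to $\mathcal G\boxtimes R$ for a coherent $\mathcal G\subset\mathcal G'$. We may assume $\mathcal G'$ is coherent. Let $\mathcal G$ consist of the sections of $\mathcal G'$ that are torsion modulo $N$. By Lemma 2.3, the coefficients of every element of $N$ lie in $\mathcal G$. So $N\subset\mathcal G\boxtimes R$, and the quotient is torsion. This proves the claim.

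The functor is exact and faithful modulo torsion. Applying the claim to the graph of a morphism shows that it is full.

Now suppose $\Delta N$ is torsion. We may assume that $N$ is torsion-free and generated in degrees at most $t$. Choose $f\ne0$, of degree $m$, that kills $\Delta N$. For an element $z$ of $N$ and any one of its slots, $fz$ is a sum of terms $wz'$ with $w$ in that slot. Suppose $z$ has degree $j\le t$. Treating its slots one after another, we write $f^tz$ as a sum of terms $w_1\cdots w_jz'$. Here the $w$'s occupy the slots of $z$, and $z'$ occupies the slots of $f^t$.

Let $\mathcal G'$ be the degree zero part of $\Sigma^{mt}N$. We have shown that the injection $f^t\colon N\to\Sigma^{mt}N$ lands in the image of $\mathcal G'\boxtimes R\to\Sigma^{mt}N$. The latter map is injective by Lemma 2.3, since $N$ is torsion-free. The claim now finishes the proof. ∎

### 4.2. The filtration by degree

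Let $\mathcal C_n\subset\operatorname{gen}_R$ consist of the modules $M$ over $K$ for which $\Delta^{n+1}M$ is torsion. These are Serre subcategories by Lemma 4.1. We have $\mathcal C_{-1}=0$, and the union of the $\mathcal C_n$ is $\operatorname{gen}_R$.

**Proposition 4.3.** *For $M\in\mathcal C_n$ there is an $S_n$-equivariant coherent sheaf $\mathcal G$ on $X^n$ and a map $M\to R\odot\mathcal G$ whose kernel and cokernel lie in $\mathcal C_{n-1}$. The functor $\mathcal G\mapsto R\odot\mathcal G$ is an equivalence from $\operatorname{Coh}^{S_n}(X^n)$ to $\mathcal C_n/\mathcal C_{n-1}$.*

*Proof.* Lemma 4.2 gives a generic isomorphism $\Delta^nM\to\mathcal G\boxtimes R$. By full faithfulness, $\mathcal G$ depends functorially on $M$ and inherits the action of $S_n$. The map is equivariant because its target is torsion-free. The functor $M\mapsto\mathcal G$ is exact on $\mathcal C_n$ and kills $\mathcal C_{n-1}$.

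For each $n$-element subset $S'\subset S$, we obtain a map $M_S\to\mathcal G_{S'}\boxtimes R_{S\setminus S'}$. It kills the image of multiplication by $\mathcal Q$ in any slot of $S'$. Hence these maps assemble to a morphism of modules $M\to R\odot\mathcal G$.

We have $\Delta^n(R\odot\mathcal G)=\mathcal G\boxtimes R$, and $\Delta^n$ of our morphism is the original generic isomorphism. So its kernel and cokernel lie in $\mathcal C_{n-1}$, and the two functors are mutually inverse. ∎

**Corollary 4.4.** *The functors $\mathcal G\mapsto R\odot\mathcal G$ induce isomorphisms $\bigoplus_nG_i^{S_n}(X^n)\cong K_i(\operatorname{gen}_R)$.*

*Proof.* These functors are exact, so they split the localization sequences for $\mathcal C_{n-1}\subset\mathcal C_n$. ∎

## 5. The structure theorem

We return to $R=\mathrm S(\mathcal E)$ over $k$. We work in the category of bounded complexes of $R$-modules with finitely generated cohomology, up to quasi-isomorphism. This is the bounded derived category of $\operatorname{mod}_R$, by Proposition 2.1.

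### 5.1. Standard complexes

A *family* is a projective scheme $H$ with a quotient $\mathcal Q$ of $\mathcal E_H$ that is flat over $H$. Each $t\in H$ determines a point $h(t)$. Put $R_H=\mathrm S(\mathcal Q)$. For a finite species $\mathcal G$ over $H$, put
$$\Psi(\mathcal G)=\mathrm R\pi_*(R_H\odot\mathcal G),$$
computed by a Čech complex on $H$. By flatness, $\Psi$ is an exact functor of $\mathcal G$.

**Lemma 5.1.** *If $M$ is a finitely generated $R$-module over $H$, then each $\mathrm R^j\pi_*M$ is finitely generated.*

*Proof.* The module $M$ is a quotient of $\mathcal O_H(-a)\otimes P$ for some $a$ and some finitely generated module $P$ over $k$. The statement is clear for such modules. The kernel is finitely generated, and $\mathrm R^j\pi_*$ vanishes for $j>\dim H$. We conclude by descending induction on $j$. ∎

**Lemma 5.2.** *Suppose $H$ is integral with generic point $t$, and let $h=h(t)$.*

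(a) *The prime $\mathfrak p_h$ kills $R_H$. Thus $\Psi(\mathcal G)$ is a complex of $B_h$-modules, and $h(H)\subset V(\mathfrak p_h)$.*

(b) *If $k(H)=\kappa(h)$, then the cone of $\Psi(\mathcal G)\to R_h\odot\mathcal G_t$ has torsion cohomology.*

*Proof.* By flatness, $R_H$ embeds in its generic fiber. This gives (a).

For (b), let $H'\subset H$ be a non-empty affine open set and $g$ a non-zero function on $H'$. Proposition 3.2(a) gives non-zero $s,s'\in B_h$ with $s=gs'$ in $R_h$. By flatness this equation holds over $H'$. So any element killed by $g$ is killed by $s$.

It follows that $\Gamma(H',R_H\odot\mathcal G)\to R_h\odot\mathcal G_t$ is a generic isomorphism. Modulo torsion, the Čech complex is therefore the cochain complex of a simplex with constant coefficients $R_h\odot\mathcal G_t$. ∎

### 5.2. K-theory

We prove a relative form of Theorem 1.2(b), which also applies to affine $X$.

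**Proposition 5.3.** *Let $\mathcal Z_0\subset\mathcal Z$ be closed subsets of $\operatorname{Spec}(R)$. Let $H$ be a disjoint union of families, and $H^\circ\subset H$ an open subset. Suppose that $h$ maps $H\setminus H^\circ$ into $\mathcal Z_0$, and maps $H^\circ$ bijectively onto $\mathcal Z\setminus\mathcal Z_0$, preserving residue fields. Then $\Psi$ induces isomorphisms*
$$\bigoplus_nG_i^{S_n}(H^\circ\times X^n)\cong K_i(\operatorname{mod}_{\mathcal Z}/\operatorname{mod}_{\mathcal Z_0}).$$

Here and below, sheaves on $H$ are supported on finitely many of the families.

*Proof.* For a closed set $\mathcal Y$, let $\mathcal H_{\mathcal Y}$ be the category of finite species over $H$ whose support in $H$ maps into $\mathcal Y$. Each object has a finite filtration whose quotients live on integral closed subschemes of $H$. So Lemmas 5.1 and 5.2(a) show that $\Psi$ takes $\mathcal H_{\mathcal Y}$ to complexes with cohomology in $\operatorname{mod}_{\mathcal Y}$.

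For $\mathcal Z_0\subset\mathcal Y\subset\mathcal Z$ we thus obtain maps
$$K_*(\mathcal H_{\mathcal Y}/\mathcal H_{\mathcal Z_0})\to K_*(\operatorname{mod}_{\mathcal Y}/\operatorname{mod}_{\mathcal Z_0}),$$
compatible with localization sequences. For $\mathcal Y=\mathcal Z$, this is the map in the statement. We show that it is an isomorphism by noetherian induction on $\mathcal Y$. The case $\mathcal Y=\mathcal Z_0$ is trivial.

Otherwise, choose a generic point $h$ of $\mathcal Y$ outside $\mathcal Z_0$, and let $t\in H^\circ$ be its preimage. Consider the closed sets $\mathcal Y'$ with $\mathcal Z_0\subset\mathcal Y'\subset\mathcal Y$ and $h\notin\mathcal Y'$. Let $\mathcal H'$ and $\operatorname{mod}'$ be the directed unions of the categories $\mathcal H_{\mathcal Y'}$ and $\operatorname{mod}_{\mathcal Y'}$. By induction, the claim holds for these unions. By the five lemma, it remains to treat
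$$K_*(\mathcal H_{\mathcal Y}/\mathcal H')\to K_*(\operatorname{mod}_{\mathcal Y}/\operatorname{mod}').$$

A species living on an integral subscheme other than $\overline{\{t\}}$ that maps into $\mathcal Y$ belongs to $\mathcal H'$. A species on $\overline{\{t\}}$ belongs to $\mathcal H'$ exactly when its generic fiber vanishes. By dévissage, the source is therefore $\bigoplus_nG_*^{S_n}(X^n_{\kappa(h)})$.

In the same way, Lemma 2.2 and dévissage identify the target with $K_*(\operatorname{gen}_{B_h})$. This is $K_*(\operatorname{gen}_{R_h})$ by Proposition 3.2(c). By Lemma 5.2(b), the map is induced by $\mathcal G\mapsto R_h\odot\mathcal G$. It is an isomorphism by Corollary 4.4. ∎

*Proof of Theorem 1.2.* For (b), take $H=H^\circ=\coprod_p\operatorname{Quot}_p$, $\mathcal Z=\operatorname{Spec}(R)$ and $\mathcal Z_0=\emptyset$. The hypothesis of Proposition 5.3 holds by Proposition 3.1.

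For (a), let $\mathcal D$ be the triangulated category generated by the standard complexes. By Lemma 2.2 and noetherian induction, it suffices to show that $\mathcal D$ contains every finitely generated $B_h$-module, given that it contains the torsion ones. Under this assumption, whether a $B_h$-module lies in $\mathcal D$ depends only on its class in $\operatorname{gen}_{B_h}\simeq\operatorname{gen}_{R_h}$.

Any equivariant coherent sheaf on $X^n_{\kappa(h)}$ is the generic fiber $\mathcal G_t$ of such a sheaf $\mathcal G$ on $H\times X^n$, where $H$ is the closure of $h$ in the Quot scheme. By Lemma 5.2(b), the higher cohomology of $\Psi(\mathcal G)$ is torsion. So $\mathrm H^0\Psi(\mathcal G)$ lies in $\mathcal D$, and it represents $R_h\odot\mathcal G_t$. Proposition 4.3 and induction on $n$ now show that $\mathcal D$ contains all of $\mathcal C_n$. ∎

### 5.3. Local cohomology

We assume in this subsection that $X$ is projective. Write $p_h$ for the Hilbert polynomial of a point $h$.

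Let $W=\Gamma(X,\mathcal E(d))$, regarded as a subspace of $E$ by trivializing $\mathcal O(1)$ on $X'$. For $d\gg0$, depending on $h$, we have $\bigwedge^rW\subset\mathfrak p_h$ exactly when $r>p_h(d)$. Hence $\mathfrak p_h\subset\mathfrak p_{h'}$ implies $p_{h'}\le p_h$. It follows that objects of $\mathcal D_q$ are supported at points with Hilbert polynomial at most $q$.

**Lemma 5.4.** *Let $M$ be finitely generated and supported at points with Hilbert polynomial less than $p$. Then $\operatorname{Hom}(M,\Psi(\mathcal G)[j])=0$ for all $j$ and all $\mathcal G$ over $\operatorname{Quot}_p$.*

*Proof.* By Lemma 2.2, we may assume that $M$ is killed by $\mathfrak p_h$ with $p_h<p$. Choose $d$ large, and put $r=p(d)$ and $W=\Gamma(X,\mathcal E(d))$. Then $\bigwedge^rW$ kills $M$. Moreover, the direct image $\mathcal V$ of $\mathcal Q(d)$ on $\operatorname{Quot}_p$ is locally free of rank $r$ and generated by $W$, and the higher direct images vanish.

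Cover $\operatorname{Quot}_p$ by affine open sets on each of which some $r$ elements of $W$ form a basis of $\mathcal V$. Using the Čech complex, we may replace $\Psi(\mathcal G)$ by $N=\Gamma(H',R_H\odot\mathcal G)$. Here $H'$ is an affine open set on which $w_1,\ldots,w_r$ form a basis.

Let $\Theta$ be the functor on the derived category of all $R$-modules that adds $r$ slots, twists each by $\mathcal O(d)$, and takes the derived push-forward along these slots. The element $f=[w_1,\ldots,w_r]$ defines a natural transformation $\mathrm{id}\to\Theta$, which is zero on $M$.

The complex $\Theta N$ has a direct summand in which all the new slots belong to the factor $R_H$. This summand is $\Gamma(H',\mathcal V)^{\otimes r}\otimes N$, with tensor products over $\mathcal O(H')$. Taking the coefficient of $w_1\otimes\cdots\otimes w_r$ gives a retraction of $f_N\colon N\to\Theta N$.

For $\phi\colon M\to N[j]$, naturality gives $f_N\circ\phi=\Theta(\phi)\circ f_M=0$. Since $f_N$ is split, $\phi=0$. ∎

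**Lemma 5.5.** *Let $N\subset M$ be finitely generated modules, and let $\mathfrak b$ be an ideal that kills $N$. Then $\mathfrak b^cM\cap N=0$ for some $c$.*

*Proof.* By Lemma 2.2, it suffices to prove the following. If $N'\subset N$ and $N/N'$ is a non-zero torsion-free $B_h$-module, then $\mathfrak b^cM\cap N\subset N'$ for $c\gg0$.

Let $K=\kappa(h)$, and let $\mathfrak a\subset R_K$ be the ideal generated by $\mathcal I$. Then $\mathfrak b\subset\mathfrak p_h\subset\mathfrak a$. The Rees module $\bigoplus_c\mathfrak a^cM_K$ is finitely generated over $\mathrm S(\mathcal E_K\oplus\mathcal I)$, so it is noetherian. Hence its submodule $\bigoplus_c(\mathfrak a^cM_K\cap N_K)$ is finitely generated, and $\mathfrak a^cM_K\cap N_K\subset\mathfrak aN_K$ for $c\gg0$.

Thus $\mathfrak b^cM\cap N$ maps to zero in $(N/N')_h$. But $N/N'$ embeds in $(N/N')_h$ by Proposition 3.2(b). ∎

*Proof of Theorem 1.4.* Part (a) follows from Lemma 5.4 and Theorem 1.2(a).

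For (b), call a module *small* if it is supported at points with Hilbert polynomial less than $p$. By Lemma 5.5, an essential extension of a small module is small. So $\Gamma_{<p}$ preserves injectives, and $\mathrm R\Gamma_{<p}$ is the identity on small modules. In particular it is the identity on $\mathcal D_q$ for $q<p$.

If $q\ge p$, then $\mathrm R\Gamma_{<p}$ vanishes on $\mathcal D_q$. Otherwise, a finitely generated submodule of the lowest non-zero cohomology would contradict Lemma 5.4. Since the $\mathcal D_q$ generate the derived category, (b) follows. ∎

### 5.4. Regularity

Let $\operatorname{Tor}_i(M)$ be the homology of the Koszul complex, whose $i$th term is
$$S\mapsto\bigoplus_{S'\subset S,\ |S'|=i}\det(k^{S'})\otimes\mathcal E^{\boxtimes S'}\boxtimes M_{S\setminus S'}.$$

**Corollary 5.6.** *Let $X$ be affine or projective, and $M$ finitely generated. There is a constant $c$ such that $\operatorname{Tor}_i(M)_m=0$ whenever $m>i+c$.*

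*Proof.* If $X$ is affine, choose a projective compactification and extend $\mathcal E$ to it. Then $M$ is the restriction of a finitely generated submodule of its direct image. So we may assume $X$ is projective.

By Theorem 1.2(a), it suffices to treat $\Psi(\mathcal G)$ with $\mathcal G$ in degree $n$, over a family $H$. In degree $m$, the Koszul complex of $R_H\odot\mathcal G$ is induced from $\mathcal G\boxtimes(\mathcal E\to\mathcal Q)^{\boxtimes(m-n)}$. By flatness, its homology lies in homological degree $m-n$. Applying $\mathrm R\pi_*$ lowers this degree by at most $\dim H$. ∎

## 6. Primary decomposition

Let $X=\operatorname{Spec}(A)$ and $\mathcal E=\mathcal O_X$. The exact functor $M\mapsto\varinjlim M_n$ takes $R$-modules to $\mathbf R$-modules. It has the right adjoint $\mathbf M\mapsto(\mathbf M^{\mathfrak S_{>n}})_n$, and the counit is an isomorphism by smoothness. So finitely generated $\mathbf R$-modules form the quotient of $\operatorname{mod}_R$ by the modules that vanish in large degree.

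Let $L\supset k$ be a field. Call an ideal $\mathfrak a\subset\mathbf R_L$ *elementary* if it is generated by

- the ideal of an $L$-point of $X^n$, in the first $n$ factors, and
- copies of a fixed ideal $I\subset A_L$, in each later factor.

Such an ideal is stable under $\mathfrak S_{>n}$.

**Lemma 6.1.** *Let $\mathfrak a$ be elementary, and let $N\subset M$ be finitely generated $\mathbf R$-modules. Then $\mathfrak a^cM_L\cap N_L\subset\mathfrak aN_L$ for $c\gg0$.*

*Proof.* The Rees algebra of $\mathfrak a$ is a quotient of $C\otimes_L\bigotimes_{i>n}A_L[It]$, where $C$ is a finitely generated $L$-algebra. Each $\mathfrak S$-orbit in $M$ splits into finitely many $\mathfrak S_{>n}$-orbits. So the Rees module of $M_L$ is a finitely generated $\mathfrak S_{>n}$-equivariant module over this ring, and it is noetherian by Proposition 2.1. The statement follows as in Lemma 5.5. ∎

**Proposition 6.2.** *A finitely generated $\mathbf R$-module has a finite filtration in which each quotient $N$ has the following property. There is an elementary ideal $\mathfrak a$ and an $\mathbf R$-linear map $\phi\colon N\to\mathbf R_L/\mathfrak a$ whose kernel contains no non-zero $\mathfrak S$-stable submodule.*

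*Proof.* We start with a finitely generated $R$-module and refine filtrations. By Lemma 2.2, we may assume it is torsion-free over $B_h$. By Proposition 3.2(b), it embeds in a finitely generated torsion-free $R_h$-module. By Proposition 4.3 and induction on $n$, the latter has a finite filtration whose quotients embed in modules $R_h\odot\mathcal G$.

Embed $\mathcal G$ in $\operatorname{Ind}_1^{S_n}\mathcal G$. As a non-equivariant sheaf, $\mathcal G$ has a finite filtration whose quotients embed in residue fields $L$ of points of $X^n_{\kappa(h)}$. So our module has a finite filtration whose quotients embed in modules $R_h\odot\operatorname{Ind}_1^{S_n}L$.

The limit of such a module is a direct sum indexed by the injections of $[n]$ into the positive integers. The summand indexed by the inclusion is $\mathbf R_L/\mathfrak a$ with $\mathfrak a$ elementary. Let $\phi$ be the projection onto it. Since $\mathfrak S$ permutes the summands transitively, $\phi$ has the required property. ∎

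*Proof of Theorem 1.5.* (a) Replacing $M$ by $M/\mathfrak b^aN$ and $\mathfrak b$ by $\mathfrak b^a$, we may assume that $\mathfrak bN=0$. We must show that $\mathfrak b^cM\cap N=0$ for some $c$. Let $N=N^0\supset N^1\supset\cdots$ be a filtration as in Proposition 6.2, with non-zero quotients. It suffices to show that $\mathfrak b^cM\cap N^j\subset N^{j+1}$ for $c\gg0$.

Let $\phi\colon N^j/N^{j+1}\to\mathbf R_L/\mathfrak a$ be the given map. We claim that $\mathfrak b\subset\mathfrak a$. Choose a non-zero $z$ in the image of $\phi$, and let $b\in\mathfrak b$. We have $\mathbf R_L/\mathfrak a=\bigotimes_{i>n}A_L/I$. Choose $\sigma\in\mathfrak S_{>n}$ such that $\sigma b$ and $z$ involve disjoint factors of this product. Then $(\sigma b)z=0$ forces $\sigma b\in\mathfrak a$, and so $b\in\mathfrak a$. This proves the claim.

By Lemma 6.1, $\mathfrak b^cM\cap N^j\subset\mathfrak aN^j_L$ for $c\gg0$. So $\phi$ kills the image of $\mathfrak b^cM\cap N^j$. This image is $\mathfrak S$-stable, so it is zero.

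(b) By noetherianity, $N$ is a finite intersection of irreducible submodules. Suppose $N$ is irreducible, and $\mathfrak b$ kills a non-zero submodule $P\subset M/N$. By (a), $\mathfrak b^c(M/N)$ meets $P$ trivially for some $c$, so it is zero. Thus $N$ is $\mathfrak S$-primary.

For uniqueness, say that an $\mathfrak S$-ideal $\mathfrak P$ is *associated* to a module if there is a non-zero submodule all of whose non-zero submodules have annihilator $\mathfrak P$. Such an ideal is $\mathfrak S$-prime. Every non-zero module has one, namely a maximal annihilator of a non-zero submodule. If $N_i$ is $\mathfrak S$-primary, then $M/N_i$ has exactly one, the $\mathfrak S$-radical $\mathfrak P_i$ of its annihilator.

Now let $N=\bigcap_iN_i$ be irredundant. Then $M/N$ embeds in $\bigoplus_iM/N_i$, and the non-zero submodule $(\bigcap_{j\ne i}N_j)/N$ embeds in $M/N_i$. So the $\mathfrak P_i$ are exactly the primes associated to $M/N$. ∎

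## 7. The infinite polynomial ring

Let $X=\mathbf A^1$ and $\mathcal E=\mathcal O_X$. The points of $\operatorname{Spec}(R)$ are the generic point, given by the zero ideal of $k[\xi]$, and the points given by monic polynomials.

Let $\mathfrak d_r\subset R$ be the ideal generated by the discriminant $[1,\xi,\ldots,\xi^r]$, and put $\mathfrak d_\infty=0$. The closed set $\mathcal Z_r=V(\mathfrak d_r)$ consists of the polynomials of degree at most $r$. Every proper closed set lies in some $\mathcal Z_r$.

Let $H=\mathbf P^r$ be the space of non-zero polynomials $\varphi=\sum_{i=0}^rc_i\xi^i$ up to scalar. The quotient $\mathcal Q=\mathcal O_H[\xi]/(\varphi)$ is flat over $H$.

**Lemma 7.1.** *We have $\mathrm R\pi_*R_H=R/\mathfrak d_r$.*

*Proof.* In degree $m$, the sheaf $R_H$ is resolved by the Koszul complex of the regular sequence $\varphi(\xi_1),\ldots,\varphi(\xi_m)$ of sections of $\mathcal O(1)$. For $m\le r$, its push-forward is $k[\xi_1,\ldots,\xi_m]$.

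For $m>r$, the push-forward is the Eagon–Northcott complex of the $m\times(r+1)$ matrix $(\xi_j^i)$. The maximal minors of this matrix generate $(\mathfrak d_r)_m$. They vanish exactly where the coordinates take at most $r$ values, which has the expected codimension $m-r$. So the complex resolves the quotient by these minors [Ei, §A2.6]. ∎

*Proof of Theorem 1.6.* For a finite dimensional $kS_n$-module $V$ and $1\le r\le\infty$, put
$$\Phi_r(V)=(R/\mathfrak d_r)\odot(V\otimes\mathcal O_{\mathbf A^n}).$$
This is an exact functor of $V$, and its limit is the module in the theorem.

Let $r$ be finite. Proposition 5.3 applies to $\mathcal Z_{r-1}\subset\mathcal Z_r$, with $H=\mathbf P^r$ and $H^\circ=\{c_r\ne0\}\cong\mathbf A^r$. Together with homotopy invariance of equivariant G-theory [Th], it gives
$$K_*(\operatorname{mod}_{\mathcal Z_r}/\operatorname{mod}_{\mathcal Z_{r-1}})\cong\bigoplus_nG_*^{S_n}(\mathbf A^r\times\mathbf A^n)\cong\bigoplus_nG_*(kS_n).$$
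By Lemma 7.1, this isomorphism is induced by $\Phi_r$. In the same way, Corollary 4.4 shows that $\Phi_\infty$ induces an isomorphism from $\bigoplus_nG_*(kS_n)$ to $K_*(\operatorname{gen}_R)$.

The functors $\Phi_r$ therefore split all the localization sequences for the chain
$$\operatorname{mod}_{\mathcal Z_0}\subset\operatorname{mod}_{\mathcal Z_1}\subset\cdots\subset\bigcup_r\operatorname{mod}_{\mathcal Z_r}\subset\operatorname{mod}_R.$$
Hence
$$K_*(\operatorname{mod}_R/\operatorname{mod}_{\mathcal Z_0})\cong\bigoplus_{1\le r\le\infty}\ \bigoplus_{n\ge0}G_*(kS_n).$$
The category $\operatorname{mod}_{\mathcal Z_0}$ consists of the modules that vanish in large degree. So the quotient is the category of finitely generated $\mathbf R$-modules, by §6. Taking $K_0$ proves the theorem. ∎
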